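\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\fd}{\dim_{\mathcal F}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Images of random complex series]{Interior points, Fourier dimension and uniform dimension of images of random complex series}
\author{Claude}
\date{Autonomous unpublished manuscript}

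\begin{abstract}
Let $S(x)=\sum_n a_nX_n\phi_n(\lambda_nx)$ be a Steinhaus series of the type studied by Lai, Lau and Zhang, and let $\tau$ be the upper decay exponent of its coefficients. They proved that the image $S(A)$ of a Borel set almost surely has interior points if $\hd A>4\tau$. We prove this under the sharp condition $\hd A>2\tau$. For trigonometric series we show that their lower bound for the Hausdorff dimension of $S(A)$ holds for the Fourier dimension, so that images under the random Weierstrass and Riemann functions are Salem sets. We also prove a dimension formula valid for all sets $A$ simultaneously. The first and last results answer questions of Lai, Lau and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background} This paper concerns the images of sets under randomized versions of the complex Weierstrass and Riemann functions
\[
\sum_{n\ge1}\lambda^{-\beta n}e^{2\pi i\lambda^nx}\quad(\lambda>1,\ 0<\beta\le1),\qquad \sum_{n\ge1}n^{-b}e^{2\pi in^ax}\quad(a>0,\ b>1).
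\]
The discovery that a lacunary series can fill an open subset of the plane is due to Salem and Zygmund \cite{SZ}, and was developed by Kahane, Weiss and Weiss \cite{KWW} and Bara\'nski \cite{Bar}. For the Weierstrass function, H\"older continuity rules this out when $\beta>1/2$. Belov \cite{Belov} showed that it happens for each $\beta<1/2$, provided that $\lambda$ is large in terms of $\beta$.

For planar fractional Brownian motion of index $\beta$ much more is known. The image of a compact set $A$ is almost surely a Salem set, and it has interior points if $\hd A>2\beta$; see Pitt \cite{Pitt}, Kahane \cite{Kahane}, and Shieh and Xiao \cite{SX}. If $\beta\ge1/2$, almost every path multiplies the dimension of every set by $1/\beta$, by theorems of Kaufman \cite{Kau} and Monrad and Pitt \cite{MP}. We shall prove all three properties for series in which only the phases are random.

\subsection{Hausdorff dimension and occupation measures} Hunt \cite{Hunt} found the dimension of the graph of the real Weierstrass function with random phases. Deterministic graphs were treated by Shen \cite{Shen} and Ren and Shen \cite{RS} for integer $\lambda$. For real $\lambda$ see Liu \cite{Liu} and the work of Iuzhakov cited there. Lai, Lau and Zhang \cite{LLZ} studied images and graphs of a general class of complex series with random phases. Luo and Zhang \cite{LZ} found the corresponding dimensions over $[0,1]$ for a Weierstrass function with two independent coordinates.

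For real Weierstrass-type functions, Romanowska \cite{Rom} obtained square integrable occupation densities by randomizing the amplitudes. Level sets and occupation measures of prevalent functions were studied by Anttila, B\'ar\'any and K\"aenm\"aki \cite{ABK} and by Buczolich, K\"aenm\"aki and Maga; the survey \cite{Buc} describes these results and records continuous densities for H\"older exponents below $1/2$. Both there and in \cite{LLZ}, continuity of the density is obtained in only half of the range of exponents in which the density is shown to exist. We remove this factor of two for random phases.

\subsection{Main Results} We work under the hypotheses of \cite{LLZ}. The functions $\phi_n\colon\R\to\CC$ satisfy, for some $B,L\ge1$ and $0<\delta\le1$,
\begin{equation}\label{phi}
|\phi_n|\le B,\qquad L^{-1}|x-y|\le|\phi_n(x)-\phi_n(y)|\le L|x-y|\quad\text{if }|x-y|\le\delta .
\end{equation}
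The coefficients $a_n\in\CC\setminus\{0\}$ are absolutely summable. The frequencies $1=\lambda_1<\lambda_2<\cdots$ satisfy $q:=\sup_n\lambda_{n+1}/\lambda_n<\infty$. With $\Lambda_k=\{n:q^k\le\lambda_n<q^{k+1}\}$, put
\[
s_k=\Bigl(\sum_{n\in\Lambda_k}|a_n|^2\Bigr)^{1/2},\qquad
\sigma=\liminf_{k\to\infty}\frac{-\log s_k}{k\log q},\qquad
\tau=\limsup_{k\to\infty}\frac{-\log s_k}{k\log q}.
\]
We always assume $\tau<\infty$, and we read $1/\tau$ as $\infty$ if $\tau=0$. Let $X_n=e^{2\pi i\theta_n}$, with $\theta_n$ independent and uniform on $[0,1]$, and let
\[
S(x)=\sum_{n=1}^\infty a_nX_n\phi_n(\lambda_nx).
\]
For a Borel set $A\subset\R$, Theorem 1.1 of \cite{LLZ} states that almost surely
\begin{equation}\label{LLZ}
\min\Bigl\{2,\frac{\hd A}{\tau}\Bigr\}\le\hd S(A)\le\min\Bigl\{2,\frac{\hd A}{\min\{\sigma,1\}}\Bigr\}
\end{equation}
if $\sigma>0$, that $S(A)$ has positive area if $\tau<\frac12\hd A$, and that $S(A)$ has interior points if $\tau<\frac14\hd A$.

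For $0<\alpha\le1$, an \emph{$\alpha$-Frostman measure} is a compactly supported probability measure $\nu$ on $\R$ with $\nu(I)\le C|I|^\alpha$ for all intervals $I$. By Frostman's lemma \cite[Theorem 2.7]{Mattila}, a Borel set of dimension greater than $\alpha$ contains the support of such a measure. The \emph{Fourier dimension} $\fd E$ of $E\subset\R^d$ is the supremum of those $s\le d$ for which some probability measure $\mu$ with compact support in $E$ satisfies $|\widehat\mu(\xi)|=O(|\xi|^{-s/2})$. It never exceeds $\hd E$, and $E$ is a \emph{Salem set} when the two are equal.

\begin{theorem}\label{main1}
Let $A\subset\R$ be a Borel set and let $\nu$ be an $\alpha$-Frostman measure.
\begin{enumerate}[(i)]
\item If $\tau<\frac12\hd A$, then $S(A)$ has interior points a.s.
\item If $\tau<\frac12\alpha$, then $S_*\nu$ has a H\"older continuous density a.s.
\item If $\hd A>0$, then $\fd S(A)>0$ a.s.
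\end{enumerate}
\end{theorem}

By \eqref{LLZ}, the constant $\frac12$ in (i) cannot be increased. For trigonometric series we can also replace the Hausdorff dimension in the lower bound of \eqref{LLZ} by the Fourier dimension.

\begin{theorem}\label{main2}
Suppose that $\phi_n(x)=e^{2\pi ix}$ for all $n$. Let $A\subset\R$ be a Borel set with $\hd A>0$ and let $\nu$ be an $\alpha$-Frostman measure. Almost surely:
\begin{enumerate}[(i)]
\item $\fd S(A)\ge\min\{2,\hd A/\tau\}$; in particular, $S(A)$ is a Salem set if $\sigma=\tau\le1$;
\item $|\widehat{S_*\nu}(\xi)|=O(|\xi|^{-\gamma})$ for every $\gamma<\frac{\alpha}{2\tau}$;
\item if $\tau<\frac12\alpha$, the density of $S_*\nu$ is of class $C^\gamma$ for every $0<\gamma<\frac{\alpha}{2\tau}-1$.
\end{enumerate}
\end{theorem}

The null event in \eqref{LLZ} depends on $A$. In the next theorem it does not. We write $G_S(A)=\{(x,S(x)):x\in A\}$, and the $\phi_n$ are again general.

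\begin{theorem}\label{main3}
Suppose that $0<\sigma=\tau\le1$.
\begin{enumerate}[(i)]
\item If $\tau\ge\frac12$, then almost surely
\[
\hd S(A)=\hd G_S(A)=\frac{\hd A}{\tau}\qquad\text{for all }A\subset\R .
\]
\item If $\tau<\frac12$, then almost surely
\[
\hd S^{-1}(F)\le1-2\tau+\tau\hd F\qquad\text{for all }F\subset\CC,
\]
and there is a random open set $O$ with closure $S([0,1])$ such that equality holds for all non-empty Borel sets $F\subset O$.
\end{enumerate}
\end{theorem}

Part (ii) produces level sets of positive dimension, so the restriction $\tau\ge\frac12$ in (i) is necessary.

\medskip
\noindent{\bf (A). Weierstrass functions.} The series $W(x)=\sum_{n\ge1}\lambda^{-\beta n}e^{2\pi i(\lambda^nx+\theta_n)}$ has the above form after a dilation of $x$, with $\sigma=\tau=\beta$.

\begin{corollary}\label{corW}
Let $\lambda>1$ and $0<\beta\le1$.
\begin{enumerate}[(i)]
\item For each non-empty Borel set $A$, a.s.\ $W(A)$ is a Salem set of dimension $\min\{2,\hd A/\beta\}$.
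\item For each Borel set $A$ with $\hd A>2\beta$, a.s.\ $W(A)$ has interior points.
\item If $\beta\ge\frac12$, then a.s.\ $\hd W(A)=\hd A/\beta$ for all $A\subset\R$.
\end{enumerate}
\end{corollary}

Part (ii) answers the question on interior points in \cite[Question 6.4]{LLZ}, and part (iii) answers \cite[Question 6.5]{LLZ}. The inequality in (ii) must be strict. Indeed, for $\beta\le\frac12$ there are compact sets of dimension $2\beta$ with zero $2\beta$-dimensional measure, and the $\beta$-H\"older function $W$ maps them to sets of zero area.

\medskip
\noindent{\bf (B). Riemann functions.} For $R_{a,b}(x)=\sum_{n\ge1}n^{-b}e^{2\pi i(n^ax+\theta_n)}$ one has $\sigma=\tau=(2b-1)/(2a)$.

\begin{corollary}
Let $1<b\le a+\frac12$. The conclusions of Corollary \ref{corW} hold for $R_{a,b}$ with $\beta=(2b-1)/(2a)$. In particular, almost surely $R_{2,2}([0,1])$ is a Salem set of dimension $\frac43$, and $\hd R_{2,2}(A)=\frac43\hd A$ for all $A\subset\R$.
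\end{corollary}

The lower bounds in \cite{LLZ} come from second moments. We use moments of every order, following the Gaussian method of Berman \cite{Berman} and Pitt \cite{Pitt}; see also \cite{GH}. The usual input to that method, local nondeterminism, is not available here. For instance, if $\lambda$ is an integer, then $W(x+\lambda^{-k})-W(x)$ is a linear combination of $X_1,\dots,X_{k-1}$, so the values of $W$ on any interval satisfy exact linear relations. We show instead that few tuples of points come close to satisfying such a relation.

Section \ref{sec2} contains the basic moment bounds. In Section \ref{sec3} we prove a concentration inequality in normed spaces and deduce Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Sections \ref{sec4} and \ref{sec5}. Section \ref{sec6} states the results for real-valued series, and Section \ref{sec7} lists what remains open.

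\medskip

We write $f\lesssim g$ for $f\le Cg$. Unless it is said to be random, $C$ depends only on the data of the series, on $\nu$, and on fixed exponents and auxiliary kernels. It never depends on points, intervals, the scale parameters $N,R,r$, or the selections defined below. Balls are closed, and $\widehat\mu(\xi)=\int e^{-2\pi i\langle\xi,z\rangle}d\mu(z)$.

\section{Characteristic functions and moment bounds}\label{sec2}

To treat real series at the same time, we let $(T,d)$ be either $(S,2)$ or $(\operatorname{Re}S,1)$, and regard $\R^d$ as a subset of $\CC$. In both cases $\langle\xi,T(x)\rangle=\operatorname{Re}(\bar\xi S(x))$ for $\xi\in\R^d$. Fix an $\alpha$-Frostman measure $\nu$, and put $\mu=T_*\nu$ and $\mu_I=T_*(\nu|_I)$ for an interval $I$.

Fix also a number $\tau_1>\tau$. Since $\tau<\infty$ forces $\lambda_n\to\infty$, the definition of $q$ shows that every block $\Lambda_k$ is finite and non-empty. Hence
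\begin{equation}\label{sk}
s_k\gtrsim q^{-\tau_1k}\qquad(k\ge0).
\end{equation}

\subsection{Products of Bessel functions} For $\bx\in\R^p$ and $\xi\in(\R^d)^p$, independence gives, as in \cite[Lemma 3.2]{LLZ},
\[
\psi_\bx(\xi):=\E\exp\Bigl(-2\pi i\sum_{j=1}^p\langle\xi_j,T(x_j)\rangle\Bigr)=\prod_nJ_0(2\pi|a_nz_n|),\qquad z_n=\sum_{j=1}^p\bar\xi_j\phi_n(\lambda_nx_j).
\]
The Bessel function satisfies $J_0(t)=1-t^2/4+O(t^4)$ near $0$, $|J_0(t)|<1$ for $t>0$, and $J_0(t)=O(t^{-1/2})$ at infinity. So $|J_0(2\pi t)|\le(1+ct^2)^{-1/4}$ for an absolute constant $c>0$.

We first reduce to a series with one frequency at each of a sparse sequence of scales. Given $M\in\N$, put $Q=q^{8M}$. An \emph{$M$-selection} is a sequence of indices $\omega=(n_k)_{k\ge0}$ such that $t_k:=\lambda_{n_k}\in[Q^k,Q^{k+1})$. It determines the maps
\[
U_N(x)=\bigl(\phi_{n_k}(t_kx)\bigr)_{0\le k\le N}\in\CC^{N+1},\qquad
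v(x)=\bigl(Q^{-\tau_1k}\phi_{n_k}(t_kx)\bigr)_{k\ge0}\in\ell^2 .
\]
We give $\CC^{N+1}$ the maximum norm, so that $\|U_N(x)\|_\infty\le B$ for every $N$.

\begin{lemma}\label{select}
For each $M\in\N$ there is a probability measure $\mathbf P_M$ on the $M$-selections such that
\[
|\psi_\bx(\xi)|^{1/2}\lesssim\int\Bigl(1+\Bigl\|\sum_j\bar\xi_jv(x_j)\Bigr\|_2^2\Bigr)^{-M}d\mathbf P_M(\omega).
\]
\end{lemma}

\begin{proof}
For $0\le m<8M$ let $E_m=\sum_{k\ge0}\sum_{n\in\Lambda_{m+8Mk}}|a_nz_n|^2$. By the bound for $J_0$, the inequality $\prod(1+y_n)\ge1+\sum y_n$, and the inequality of arithmetic and geometric means,
\[
|\psi_\bx(\xi)|^{1/2}\le\prod_{m}(1+cE_m)^{-1/8}\le\frac1{8M}\sum_m(1+cE_m)^{-M}.
\]
For fixed $m$, choose the indices $n_k\in\Lambda_{m+8Mk}$ independently, giving $n$ the probability $|a_n|^2/s_{m+8Mk}^2$. This is a random $M$-selection, and $E_m$ is the mean of $\sum_ks_{m+8Mk}^2|z_{n_k}|^2$. By \eqref{sk}, this sum is $\gtrsim\|\sum_j\bar\xi_jv(x_j)\|_2^2$. Apply Jensen's inequality to the convex function $y\mapsto(1+cy)^{-M}$, and average over $m$.
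\end{proof}

\subsection{Distance to a subspace} Fix $M$ and put $c_0=\delta/(LQ^2)$.

\begin{lemma}\label{sep}
If $E\subset\CC^{N+1}$ is a ball of radius $c_0/2$, then $\nu(U_N^{-1}(E))\lesssim Q^{-\alpha N}$.
\end{lemma}

\begin{proof}
Suppose that $\delta Q^{-N-2}<|x-y|\le\delta Q^{-1}$, and choose $0\le k\le N$ with $\delta Q^{-k-2}<|x-y|\le\delta Q^{-k-1}$. Then $\delta Q^{-2}<t_k|x-y|\le\delta$, so \eqref{phi} gives $\|U_N(x)-U_N(y)\|_\infty>c_0$. Thus $U_N^{-1}(E)$ meets each interval of length $\delta/Q$ in a set of diameter at most $Q^{-N}$. A bounded number of these intervals cover $\supp\nu$.
\end{proof}

The next lemma is our first substitute for local nondeterminism.

\begin{lemma}\label{subspace}
Uniformly over the complex subspaces $V\subset\ell^2$ of dimension at most $p$,
\[
\nu\{x:\dist(v(x),V)\le r\}\lesssim r^{\alpha/\tau_1}\qquad(r>0).
\]
\end{lemma}

\begin{proof}
We may assume $r\le c_0/4$. Let $N\ge0$ be the largest integer with $rQ^{\tau_1N}\le c_0/4$. The linear map $\Pi y=(Q^{\tau_1k}y_k)_{k\le N}$ from $\ell^2$ to $\CC^{N+1}$ has norm $Q^{\tau_1N}$, and $\Pi v=U_N$. So if $\dist(v(x),V)\le r$, then $U_N(x)$ is within $c_0/4$ of the set $\{y\in\Pi V:\|y\|_\infty\le B+c_0\}$. This is a ball in a normed space of real dimension at most $2p$. By comparing volumes, it is covered by $(9+8B/c_0)^{2p}$ balls of radius $c_0/4$. Apply Lemma \ref{sep} to the concentric balls of radius $c_0/2$ in $\CC^{N+1}$, and note that $Q^{-N}\lesssim r^{1/\tau_1}$.
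\end{proof}

\subsection{Moments of the occupation measure} For $\bx\in\R^p$ and $0<R\le\infty$, put
\[
\Phi_R(\bx)=\int_{|\xi_1|,\dots,|\xi_p|\le R}|\psi_\bx(\xi)|^{1/2}\,d\xi .
\]

\begin{proposition}\label{gram}
Let $p\in\N$.
\begin{enumerate}[(i)]
\item If $1\le s<\alpha/(d\tau_1)$, then $\int_{I^p}\Phi_\infty^s\,d\nu^p\lesssim|I|^{p(\alpha-sd\tau_1)}$ for all bounded intervals $I$.
\item If $\alpha<d\tau_1$, then $\int\Phi_R\,d\nu^p\lesssim R^{p(d-\alpha/\tau_1)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $M=2p$ and fix an $M$-selection. Let $D_j$ be the distance from $v(x_j)$ to the span of $v(x_1),\dots,v(x_{j-1})$. Gram--Schmidt orthogonalization gives
\[
\Bigl\|\sum_j\bar\xi_jv(x_j)\Bigr\|_2^2=\sum_j|D_j\bar\xi_j+l_j|^2,
\]
where $l_j\in\CC$ does not depend on $\xi_1,\dots,\xi_j$. The integrand in Lemma \ref{select} is therefore at most $\prod_j(1+|D_j\bar\xi_j+l_j|^2)^{-2}$. Integrating in $\xi_1,\xi_2,\dots,\xi_p$, in this order, we get
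\[
\Phi_R(\bx)\lesssim\int\prod_{j=1}^p\min\{R,D_j^{-1}\}^d\,d\mathbf P_M(\omega).
\]
By Jensen's inequality the same bound holds for $\Phi_R^s$, with the exponent $sd$ in place of $d$. For fixed $\omega$ and $x_1,\dots,x_{j-1}$, Lemma \ref{subspace} gives in case (i)
\[
\int_ID_j^{-sd}\,d\nu(x_j)\lesssim\int_0^\infty t^{sd-1}\min\{|I|^\alpha,t^{-\alpha/\tau_1}\}\,dt\lesssim|I|^{\alpha-sd\tau_1},
\]
and in case (ii)
\[
\int\min\{R,D_j^{-1}\}^d\,d\nu(x_j)\lesssim\int_0^Rt^{d-1-\alpha/\tau_1}\,dt\lesssim R^{d-\alpha/\tau_1}.
\]
Now integrate in $x_p,x_{p-1},\dots,x_1$, and finally in $\omega$.
\end{proof}

For a function $f$ on $\R^d$ we write $f_R(z)=R^df(Rz)$.

\begin{lemma}\label{sup}
Let $f$ be a real Schwartz function such that $\Omega=\supp\widehat f$ is compact. For every even $p$ and every $m>0$,
\[
\E\|\mu_I*f_R\|_\infty^p\lesssim R^d\int_{I^p}\int_{(R\Omega)^p}|\psi_\bx(\xi)|\,d\xi\,d\nu^p(\bx)+R^{-m}\qquad(R\ge1).
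\]
\end{lemma}

\begin{proof}
Bernstein's inequality gives $\|\mu_I*f_R\|_\infty^p\lesssim R^d\int(\mu_I*f_R)^p\,dz$. For each $z$, Fourier inversion and Fubini's theorem give
\[
\E(\mu_I*f_R(z))^p=\int_{I^p}\int\psi_\bx(\xi)\prod_j\widehat f(\xi_j/R)e^{2\pi i\langle\xi_j,z\rangle}\,d\xi\,d\nu^p(\bx).
\]
We use this for $|z|\le B_0+1$, where $B_0=B\sum|a_n|\ge\sup|T|$. For the other $z$ we have $|\mu_I*f_R(z)|\lesssim R^{d-k}(|z|-B_0)^{-k}$ with $k$ as large as we please, and this contributes $O(R^{-m})$.
\end{proof}

\section{Interior points}\label{sec3}

When $\alpha>d\tau_1$, Proposition \ref{gram} bounds every $L^p$ norm of the density of $\mu$. Continuity requires in addition a decay at high frequencies that beats the factor $R^d$ in Lemma \ref{sup}. This decay will come from the following general inequality.

\subsection{Concentration of sums of bounded vectors} The concentration function of a random vector $Y$ in a normed space is $\mathcal L(Y,t)=\sup_z\PP(\|Y-z\|\le t)$. It does not increase when an independent vector is added to $Y$.

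\begin{theorem}\label{conc}
For every $H\ge1$ and $K\in\N$ there are $p\in\N$ and $t,C>0$, depending only on $H$ and $K$, with the following property. If $Y_0,Y_1,\dots$ are independent, identically distributed vectors in a finite-dimensional normed space and $\|Y_0\|\le H$, then
\[
\mathcal L(Y_1+\dots+Y_p,t)\le C\,\mathcal L(Y_0,1)^K .
\]
\end{theorem}

It matters that the constants do not depend on the dimension. The proof uses ideas from additive combinatorics: iterated flattening as in Bourgain and Gamburd \cite{BG}, the counting of paths in a dense graph as in the Balog--Szemer\'edi--Gowers theorem \cite[Section 6.4]{TV}, and sums of dilates \cite{Bukh,GMT}. For related growth of iterated sumsets in lattices, see \cite{PZ}.

\begin{proof}
Put $\rho=\mathcal L(Y_0,1)$ and $m=K+1$. Fix an integer $b\ge H+2$, and let
\[
n=b+b^2+\dots+b^m,\qquad\theta=\frac1{(m+1)(4n+1)} .
\]
For $\by=(y_0,\dots,y_m)$ put $\Delta(\by)=\sum_{i=1}^mb^i(y_i-y_0)$, and write $\mathbf Y=(Y_0,\dots,Y_m)$.

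\emph{Step 1: sums of dilates are spread out.} If $\|\sum_{i=1}^lb^iY_i-z\|\le1$, then $\|Y_l-b^{-l}z\|\le b^{-l}+H/(b-1)\le1$. Conditioning on $Y_l$ and using induction, we get $\mathcal L(\sum_{i=1}^lb^iY_i,1)\le\rho^l$. Hence
\begin{equation}\label{dil}
\mathcal L(\Delta(\mathbf Y),1)\le\rho^m .
\end{equation}

\emph{Step 2: one flattening step.} Let $Z,Z',Z''$ be independent copies of any random vector in the space, independent of $\mathbf Y$. Let $0<t\le1/(8n)$, and put $u=\mathcal L(Z,2t)$ and $u'=\mathcal L(Z+Z'+Z''+Y_0,t)$. We claim that
\begin{equation}\label{flat}
u\ge\rho^K\quad\Longrightarrow\quad u'\le8\rho^\theta u .
\end{equation}
Write $u'=4\varepsilon u$, so that $0<\varepsilon\le1/4$. Choose $z$ with $\PP(\|Z+Z'+Z''+Y_0-z\|\le t)\ge2\varepsilon u$, and consider the closed set
\[
\mathcal H=\{h:\PP(\|Z''+h-z\|\le t)\ge\varepsilon u\}.
\]
Conditioning on $Z+Z'+Y_0$ gives $2\varepsilon u\le\varepsilon u+u\,\PP(Z+Z'+Y_0\in\mathcal H)$, so the last probability is at least $\varepsilon$. Let $\mathcal N$ be a maximal subset of $\mathcal H$ with mutual distances greater than $2t$. The balls $B(z-h,t)$, $h\in\mathcal N$, are disjoint. Therefore $\#\mathcal N\le(\varepsilon u)^{-1}$, and each point of $\mathcal H$ is within $2t$ of $\mathcal N$.

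To each $\by$ we attach a bipartite graph and its density:
\[
\mathcal G_\by=\{(w,w'):w+w'+y_i\in\mathcal H\text{ for }0\le i\le m\},\qquad D(\by)=\PP((Z,Z')\in\mathcal G_\by).
\]
Conditioning on $Z,Z'$ and using Jensen's inequality, we get $\E D(\mathbf Y)\ge\varepsilon^{m+1}$. Put $\varepsilon_0=\varepsilon^{m+1}/2$, and call $\by$ \emph{rich} if $D(\by)\ge\varepsilon_0$. Then $\mathbf Y$ is rich with probability at least $\varepsilon_0$.

Fix a rich $\by$. Let $Z_j,Z_j'$ $(1\le j\le n)$ be independent copies of $Z$, and set $Z_{n+1}=Z_1$. Let $G$ be the operator with kernel $1_{\mathcal G_\by}$ on $L^2$ of the law of $Z$. The standard count of even cycles gives
\begin{equation}\label{cycle}
\PP\bigl((Z_j,Z_j'),(Z_{j+1},Z_j')\in\mathcal G_\by\text{ for all }j\bigr)=\operatorname{tr}(GG^*)^n\ge\|G\|^{2n}\ge\langle G1,1\rangle^{2n}\ge\varepsilon_0^{2n}.
\end{equation}
Let $i(1),\dots,i(n)$ be a list in which each $i\in\{1,\dots,m\}$ occurs $b^i$ times. On the event in \eqref{cycle} there is a tuple $(h_j,h_j')_{j\le n}\in\mathcal N^{2n}$ such that
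\begin{equation}\label{labels}
\|Z_j+Z_j'+y_{i(j)}-h_j\|\le2t,\qquad\|Z_{j+1}+Z_j'+y_0-h_j'\|\le2t\qquad(1\le j\le n).
\end{equation}
For a fixed tuple, \eqref{labels} has probability at most $u^{2n-1}$. Indeed, in the list $Z_1,Z_1',Z_2,\dots,Z_n,Z_n'$, each variable after the first is confined to a ball of radius $2t$ determined by its predecessor. So at least $\varepsilon_0^{2n}u^{1-2n}$ tuples satisfy \eqref{labels} with positive probability. In the alternating sum of the vectors in \eqref{labels} all the $Z_j$ and $Z_j'$ cancel, so each of these tuples satisfies
\[
\Bigl\|\Delta(\by)-\sum_j(h_j-h_j')\Bigr\|\le4nt\le\tfrac12 .
\]

Two rich points whose values of $\Delta$ are more than $1$ apart thus use disjoint sets of tuples. There are at most $(\varepsilon u)^{-2n}$ tuples in all. Hence the values of $\Delta$ at rich points are covered by at most $(\varepsilon\varepsilon_0)^{-2n}u^{-1}$ balls of radius $1$. If $u\ge\rho^K$, then \eqref{dil} gives
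\[
\varepsilon_0\le\PP(\mathbf Y\text{ is rich})\le(\varepsilon\varepsilon_0)^{-2n}u^{-1}\rho^m\le\varepsilon_0^{-4n}\rho .
\]
So $\varepsilon\le2\rho^\theta$, which proves \eqref{flat}.

\emph{Step 3: iteration.} Let $p_0=1$, $p_{l+1}=3p_l+1$, and $u_l=\mathcal L(Y_1+\dots+Y_{p_l},2^{-l}/(8n))$. The sequence $u_l$ is non-increasing, and $u_{l+1}\le8\rho^\theta u_l$ as long as $u_l\ge\rho^K$. Thus $u_l\le8^l\rho^K$ for $l=\lceil K/\theta\rceil$.
\end{proof}

\subsection{Estimates of approximate linear relations} Let $\mathcal A_p=\{\zeta\in\CC^p:\frac12\le|\zeta_j|\le2\text{ for all }j\}$. For $M,p\in\N$ and $K>0$, call $(M,p,K)$ \emph{admissible} if there are $\eta,C>0$ such that
\begin{equation}\label{adm}
\nu^p\Bigl\{\bx:\Bigl\|\sum_{j=1}^p\zeta_jU_N(x_j)\Bigr\|_\infty\le\eta\Bigr\}\le CQ^{-KN}
\end{equation}
for all $M$-selections, all $N\ge0$ and all $\zeta\in\mathcal A_p$.

\begin{proposition}\label{general}
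For any $M$ and $K$, the triple $(M,p,K)$ is admissible for all sufficiently large $p$.
\end{proposition}

\begin{proof}
Let $x_0,x_1,\dots$ be independent with law $\nu$, and put $Y_j=2U_N(x_j)/c_0$. Then $\|Y_j\|_\infty\le2B/c_0$, and $\mathcal L(Y_0,1)\lesssim Q^{-\alpha N}$ by Lemma \ref{sep}. Apply Theorem \ref{conc} with an integer exponent at least $K/\alpha$. We obtain $p'$ and $\eta>0$, independent of $N$ and of the selection, with
\[
\mathcal L\bigl(U_N(x_1)+\dots+U_N(x_{p'}),4\eta\bigr)\lesssim Q^{-KN}.
\]
If $p$ is large, every $\zeta\in\mathcal A_p$ has $p'$ coordinates within $\eta/(Bp')$ of one another, say the first $p'$. Condition on the $x_j$ with $j>p'$. On the set in \eqref{adm}, the vector $\zeta_1\sum_{j\le p'}U_N(x_j)$ then lies in a fixed ball of radius $2\eta$. Since $|\zeta_1|\ge\frac12$, \eqref{adm} follows.
\end{proof}

Put $\Psi_R(\bx)=\sup\{|\psi_\bx(\xi)|^{1/2}:R/2\le|\xi_j|\le2R\text{ for all }j\}$.

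\begin{lemma}\label{decay}
If $(M,p,K)$ is admissible and $\frac1\kappa=\frac{\tau_1}K+\frac1{2M}$, then
\begin{equation}\label{Psi}
\int\Psi_R\,d\nu^p\lesssim R^{-\kappa}\qquad(R\ge1).
\end{equation}
Consequently, for every $\kappa>0$ there is an even $p$ for which \eqref{Psi} holds.
\end{lemma}

\begin{proof}
Fix an $M$-selection and $N\ge0$. Apply \eqref{adm} to each point of a finite $\eta/(2B)$-net of $\mathcal A_p$ in the $\ell^1$ norm. Outside a set of $\bx$ of measure $\lesssim Q^{-KN}$, we get $\|\sum\zeta_jU_N(x_j)\|_\infty\ge\eta/2$ for all $\zeta\in\mathcal A_p$. For these $\bx$, whenever $R/2\le|\xi_j|\le2R$ for all $j$,
\[
\Bigl\|\sum_j\bar\xi_jv(x_j)\Bigr\|_2\ge\tfrac12\eta RQ^{-\tau_1N}.
\]
Lemma \ref{select} and Fubini's theorem give $\int\Psi_R\,d\nu^p\lesssim Q^{-KN}+(RQ^{-\tau_1N})^{-2M}$. Choosing $N$ with $Q^N\le R^{\kappa/K}<Q^{N+1}$ proves \eqref{Psi}. For the last assertion, choose $M$ and $K$ large, and then choose $p$ by Proposition \ref{general}.
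\end{proof}

\subsection{Continuity of the density} Fix a real Schwartz function $g$ on $\R^d$ with $\widehat g(\xi)=1$ for $|\xi|\le1$ and $\widehat g(\xi)=0$ for $|\xi|\ge2$. Let $\chi=g-g_{1/2}$. Then $\widehat\chi$ is supported in $\{\frac12\le|\xi|\le2\}$, and for every $n\ge0$, in the sense of distributions,
\begin{equation}\label{LP}
\mu_I=\mu_I*g_{2^n}+\sum_{l>n}\mu_I*\chi_{2^l}.
\end{equation}

\begin{proposition}\label{reg}
Suppose that \eqref{Psi} holds for an even $p$ and some $\kappa>d$.
\begin{enumerate}[(i)]
\item Almost surely $|\widehat\mu(\xi)|=O(|\xi|^{-\gamma})$ for all $0<\gamma<(\kappa-d)/(p+d)$.
\item Suppose that $1<s<\alpha/(d\tau_1)$ and $\kappa':=\kappa(1-1/s)-d>0$. Then, uniformly over intervals $I$,
\begin{equation}\label{high}
\E\|\mu_I*\chi_R\|_\infty^p\lesssim R^{-\kappa'}\qquad(R\ge1),
\end{equation}
and each $\mu_I$ almost surely has a density of class $C^\gamma$ for all $0<\gamma<\kappa'/p$.
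\end{enumerate}
\end{proposition}

\begin{proof}
(i) Taking half of the $\xi_j$ equal to $\xi$ and half equal to $-\xi$, we get $\E|\widehat\mu(\xi)|^p\le\int\Psi_{|\xi|}\,d\nu^p\lesssim|\xi|^{-\kappa}$ for $|\xi|\ge1$. The annulus $R\le|\xi|\le2R$ has an $R^{-\gamma}$-net with $O(R^{d(1+\gamma)})$ points. The probability that $|\widehat\mu|>R^{-\gamma}$ at some point of the net is $\lesssim R^{d(1+\gamma)+p\gamma-\kappa}$, which is summable over $R=2^l$. As $\widehat\mu$ is Lipschitz, the Borel--Cantelli lemma gives the claim.

(ii) When $R/2\le|\xi_j|\le2R$ for all $j$, we have $|\psi_\bx(\xi)|\le\Psi_R(\bx)|\psi_\bx(\xi)|^{1/2}$. So the double integral in Lemma \ref{sup}, with $f=\chi$, is at most
\[
\int\Psi_R\Phi_\infty\,d\nu^p\le\Bigl(\int\Phi_\infty^s\,d\nu^p\Bigr)^{1/s}\Bigl(\int\Psi_R\,d\nu^p\Bigr)^{1-1/s}\lesssim R^{-\kappa(1-1/s)}.
\]
Here we used $\Psi_R\le1$ and Proposition \ref{gram}(i) for an interval containing $\supp\nu$. This proves \eqref{high}. By Borel--Cantelli, almost surely $\|\mu_I*\chi_{2^l}\|_\infty=O(2^{-\gamma l})$ for all $\gamma<\kappa'/p$. Hence \eqref{LP} converges uniformly, and its sum has the stated regularity by the Littlewood--Paley characterization of H\"older classes \cite[Chapter VI, \S5.3]{Stein}.
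\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Suppose that $\alpha>d\tau$. Choose $\tau_1\in(\tau,\alpha/d)$, then $s\in(1,\alpha/(d\tau_1))$, and then $\kappa$ such that $\kappa'=2$. Lemma \ref{decay} provides an even $p$ for which \eqref{Psi} holds. By Proposition \ref{reg}(ii), $\mu$ has a H\"older continuous density almost surely. This proves (ii).

If $\hd A>d\tau$, take an $\alpha$-Frostman measure with $\alpha>d\tau$ and $\supp\nu\subset A$. The set where the continuous density of $\mu$ is positive is open, non-empty, and contained in $\supp\mu=T(\supp\nu)\subset T(A)$. This proves (i). Part (iii) follows from Proposition \ref{reg}(i) and Lemma \ref{decay} with $\kappa=d+1$, applied to any Frostman measure on $A$.
\end{proof}

\section{Fourier dimension}\label{sec4}

In this section $\phi_n(x)=e(x):=e^{2\pi ix}$. Theorem \ref{main2} will follow from a quantitative form of Proposition \ref{general}.

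\begin{proposition}\label{trig}
The triple $(M,p,K)$ is admissible for all $M\in\N$, $p\ge2$ and $0<K<p\alpha/2$.
\end{proposition}

Fix $M$ and $p$. On $\R^p$ we use the maximum norm $|\cdot|$. We shall show that, at most scales, the set in \eqref{adm} lies close to a translate of the closed cone
\[
\mathcal D=\{h\in\R^p:\text{for each $j$ there is $i\ne j$ with }h_i=h_j\}.
\]

\subsection{Common zeros of exponential sums} Let $\mathcal P$ be the space of sequences $P=(w_k,\vartheta_k)_{k\ge0}$ with $w_k\in\mathcal A_p$ and $\vartheta_k\in[1,Q^2]$. It is compact in the product topology. Put
\[
f_{P,k}(h)=\sum_{j=1}^pw_{k,j}\,e(\vartheta_kQ^kh_j),\qquad E_P=\{h\in\R^p:f_{P,k}(h)=0\text{ for all }k\ge0\}.
\]
We need two classical facts. First, the common zero set of any family of holomorphic functions on a domain in $\CC^p$ is locally the common zero set of finitely many holomorphic functions \cite[\S5.7]{Chirka}. The second is the curve selection lemma \cite{Loj}: if $E\subset\R^p$ is defined near $0$ by finitely many real analytic equations and inequalities, and $0\in\overline E\setminus E$, then there is a real analytic map $\gamma\colon(-1,1)\to\R^p$ with $\gamma(0)=0$ and $\gamma((0,1))\subset E$.

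\begin{lemma}\label{cone}
For each $P\in\mathcal P$ and $\varepsilon>0$, every $h\in E_P$ sufficiently close to $0$ satisfies $\dist(h,\mathcal D)\le\varepsilon|h|$.
\end{lemma}

\begin{proof}
Otherwise there are non-zero points of $E_P$ tending to $0$ whose directions converge to a vector outside $\mathcal D$. So for some $j$ and some $c>0$, the origin is in the closure of
\[
E=\Bigl\{h\in E_P:(h_i-h_j)^2>c\sum_lh_l^2\ \text{ for all }i\ne j\Bigr\}.
\]
The functions $f_{P,k}$ are entire, so the two facts above give an analytic arc $\gamma$ in $E$ issuing from $0$. Write $\gamma(r)=r^mu+O(r^{m+1})$, with $m\ge1$ and $u\in\R^p\setminus\{0\}$. The inequalities defining $E$ show that $u_i\ne u_j$ for all $i\ne j$.

Pass to a subsequence of indices $k$ along which $w_k\to w\in\mathcal A_p$. For $y>0$ put $r_k=(y/(\vartheta_kQ^k))^{1/m}$. Then $\vartheta_kQ^k\gamma(r_k)\to yu$, and the equations $f_{P,k}(\gamma(r_k))=0$ give in the limit
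\[
\sum_{i=1}^pw_i\,e(yu_i)=0\qquad(y>0).
\]
The frequency $u_j$ occurs exactly once, with a non-zero coefficient. This contradicts the linear independence of exponentials.
\end{proof}

Compactness turns this into a statement about finitely many approximate equations.

\begin{lemma}\label{window}
Given integers $b,\ell\ge2$, there are $\eta>0$ and $n_*,k_*\in\N$ with the following property. For each $P\in\mathcal P$ there is an integer $n_0\in[1,n_*]$ such that, for all integers $n\in[n_0,\ell n_0)$,
\[
|h|\le b^{-n}\ \text{ and }\ \max_{k\le k_*}|f_{P,k}(h)|\le\eta\quad\Longrightarrow\quad\dist(h,\mathcal D)<b^{-n-1}.
\]
\end{lemma}

\begin{proof}
Fix $P$. By Lemma \ref{cone} there is $n_0=n_0(P)\ge1$ such that $E_P$ misses the compact set
\[
\mathcal K=\bigcup_{n_0\le n<\ell n_0}\{h:|h|\le b^{-n},\ \dist(h,\mathcal D)\ge b^{-n-1}\}.
\]
Hence there are $k(P)$ and $\eta(P)>0$ with $\max_{k\le k(P)}|f_{P,k}|>2\eta(P)$ on $\mathcal K$. For all $P'$ in a neighborhood of $P$ we then have $\max_{k\le k(P)}|f_{P',k}|>\eta(P)$ on the same set $\mathcal K$. Cover $\mathcal P$ by finitely many such neighborhoods, and take the least $\eta(P)$ and the greatest $n_0(P)$ and $k(P)$.
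\end{proof}

\subsection{Induction on scales} We now multiply estimates over scales, losing only a constant at most steps. This scheme is familiar from Guth's proof of the multilinear Kakeya inequality \cite{Guth}.

\begin{proof}[Proof of Proposition \ref{trig}]
Put $C_p=(7p)^p$. Choose $\ell$, and then $b$, so large that
\begin{equation}\label{choice}
2C_p\,b^{p/(2\ell)-p\alpha/2}\le b^{-K}.
\end{equation}
Take $\eta,n_*,k_*$ from Lemma \ref{window}. The set in \eqref{adm} is
\[
\Sigma=\Bigl\{\bx\in\R^p:\Bigl|\sum_j\zeta_je(t_kx_j)\Bigr|\le\eta\ \text{ for }0\le k\le N\Bigr\}.
\]
We may assume $N\ge k_*$. Let $N'$ be the largest integer with $b^{N'}\le Q^{N-k_*}$. Call a level $n\ge0$ \emph{good} for $\bx\in\Sigma$ if every $\by\in\Sigma$ with $|\by-\bx|\le b^{-n}$ satisfies $\dist(\by-\bx,\mathcal D)<b^{-n-1}$, and \emph{bad} otherwise.

\emph{Step 1: each $\bx\in\Sigma$ has at most $N'/\ell+n_*$ bad levels in $[0,N')$.} For an integer $0\le a<N'$, let $k_a$ be the least integer with $Q^{k_a}\ge b^a$. Then $k_a+k_*\le N$. Define $P\in\mathcal P$ by
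\[
w_{k,j}=\zeta_je(t_{k_a+k}x_j),\qquad\vartheta_k=t_{k_a+k}\,b^{-a}Q^{-k}\in[1,Q^2].
\]
For $\by\in\Sigma$ and $k\le k_*$ we have $|f_{P,k}(b^a(\by-\bx))|=|\sum_j\zeta_je(t_{k_a+k}y_j)|\le\eta$. By Lemma \ref{window}, there is $1\le n_0\le n_*$ such that all levels in the window $[a,a+\ell n_0)$ are good, except possibly the first $n_0$. Start at $a=0$, and begin each new window where the preceding one ends. The windows contained in $[0,N')$ have at most $N'/\ell$ bad levels in total, and a final incomplete window has at most $n_*$.

\emph{Step 2: a fixed set of bad levels.} Let $\Sigma_{\mathcal B}$ consist of the points of $\Sigma$ whose set of bad levels in $[0,N')$ is $\mathcal B$. An interval of level $n$ will mean a half-open $b$-adic interval of length $b^{-n}$, and a cube of level $n$ is a product of $p$ such intervals. For $I$ of level at most $N'$, put
\[
F(I)=\Bigl(\sum_{I'\subset I,\ I'\text{ of level }N'}\nu(I')^2\Bigr)^{1/2}.
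\]
Give the cube $I_1\times\dots\times I_p$ the weight $\prod_jF(I_j)$, and let $\Gamma_n$ be the total weight of the cubes of level $n$ that meet $\Sigma_{\mathcal B}$. Then $\Sigma_{\mathcal B}$ is contained in a set of $\nu^p$-measure $\Gamma_{N'}$. The Frostman condition and the compactness of $\supp\nu$ give $\Gamma_0\lesssim b^{-p\alpha N'/2}$. By the Cauchy--Schwarz inequality, $\Gamma_{n+1}\le b^{p/2}\Gamma_n$ for every $n<N'$. We claim that
\begin{equation}\label{goodstep}
\Gamma_{n+1}\le C_p\Gamma_n\qquad\text{if }n\notin\mathcal B .
\end{equation}

Fix a cube $I_1\times\dots\times I_p$ of level $n$ containing a point $\bx\in\Sigma_{\mathcal B}$. Label the children of $I_j$ from left to right by consecutive integers, giving the label $0$ to the child that contains $x_j$. Let $F_j(m)$ be the value of $F$ on the child labeled $m$, or $0$ if there is none. Thus $\|F_j\|_{\ell^2}=F(I_j)$.

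If the child cube with labels $(m_1,\dots,m_p)$ contains some $\by\in\Sigma$, then $|m_j-b^{n+1}(y_j-x_j)|<1$ for all $j$. As $n$ is good for $\bx$, the vector of labels is at distance less than $2$ from $\mathcal D$. So $\{1,\dots,p\}$ has a partition into classes of size at least two, such that labels in the same class differ by at most $3$. There are at most $C_p$ choices for the partition and for the offsets $o_j$ of the labels from the first label in their class. For each choice the sum of the weights factors over the classes, and a class $J$ contributes
\[
\sum_{m\in\mathbb Z}\prod_{j\in J}F_j(m+o_j)\le\prod_{j\in J}\|F_j\|_{\ell^2}.
\]
Here we applied Cauchy--Schwarz to two factors and bounded the others by their maxima. This proves \eqref{goodstep}.

\emph{Step 3: summation.} There are at most $2^{N'}$ sets $\mathcal B$. By Steps 1 and 2 and \eqref{choice},
\[
\nu^p(\Sigma)\lesssim(2C_p)^{N'}b^{\frac p2(N'/\ell+n_*)}b^{-p\alpha N'/2}\lesssim b^{-KN'}\lesssim Q^{-KN}.\qedhere
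\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{trig} and Lemma \ref{decay} with $M$ large, \eqref{Psi} holds for every even $p$ and every $0<\kappa<p\alpha/(2\tau_1)$. Letting $p\to\infty$ and $\tau_1\downarrow\tau$ along sequences in Proposition \ref{reg}(i) gives (ii). If $\alpha>d\tau$, we take $\tau_1<\alpha/d$ and also let $s\uparrow\alpha/(d\tau_1)$. The exponent $\kappa'/p$ in Proposition \ref{reg}(ii) can then be made arbitrarily close to
\[
\frac{\alpha}{2\tau_1}\Bigl(1-\frac{d\tau_1}{\alpha}\Bigr)=\frac{\alpha}{2\tau_1}-\frac d2,
\]
which gives (iii). Applying (ii) to a sequence of Frostman measures on $A$ with $\alpha\uparrow\hd A$, we get $\fd T(A)\ge\min\{d,\hd A/\tau\}$. If $0<\sigma=\tau\le1$, this matches the upper bound for $\hd T(A)$ given by \eqref{LLZ}. If $\tau=0$, both dimensions equal $d$.
\end{proof}

\section{Uniform dimension}\label{sec5}

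In this section $0<\sigma=\tau\le1$, and $\nu$ is Lebesgue measure on a closed unit interval $J$, so that $\alpha=1$. By \cite[Theorem 2.3]{LLZ}, almost surely $S$, and hence $T$, is locally H\"older continuous of every order $\gamma<\tau$. Put $d_*=\min\{d,1/\tau\}$. Once the next two lemmas are known, Theorem \ref{main3} follows by the arguments used for Gaussian processes in \cite{Kau,MP}.

\begin{lemma}\label{balls}
Almost surely, $\sup_z\mu(B(z,r))=O(r^{d_*-\varepsilon})$ as $r\to0$, for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
If $d\tau<1$, then $\mu$ has a bounded density by Section \ref{sec3}. Suppose that $d\tau\ge1$, so that $d\tau_1>1$. Take a Schwartz function $f\ge0$ with $f\ge1$ on the unit ball and $\widehat f$ compactly supported. Then $\mu(B(z,1/R))\le R^{-d}\|\mu*f_R\|_\infty$. Lemma \ref{sup} and Proposition \ref{gram}(ii) give
\[
\E\sup_z\mu(B(z,1/R))^p\lesssim R^{d-p/\tau_1}
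\]
for every even $p$. Take $p$ large and $\tau_1$ close to $\tau$, and apply Borel--Cantelli along $R=2^l$.
\end{proof}

\begin{lemma}\label{local}
Let $d\tau<1$ and $J=[0,1]$. Almost surely, $\mu_I$ has a continuous density $f^I$ for every closed dyadic interval $I\subset J$, and $\|f^I\|_\infty=O(|I|^{1-d\tau-\varepsilon})$ for every $\varepsilon>0$.
\end{lemma}

\begin{proof}
As in the proof of Theorem \ref{main1}, the densities exist, and \eqref{high} holds with $\kappa'=2$ for some even exponent $p_1$. Therefore
\[
\E\sum_I\sum_{l\ge0}|I|^22^l\|\mu_I*\chi_{2^l}\|_\infty^{p_1}<\infty .
\]
So $\|\mu_I*\chi_{2^l}\|_\infty\le C(|I|^{-2}2^{-l})^{1/p_1}$ for all $I$ and $l$, with a random constant $C$. Use \eqref{LP} with $2^n=R_I:=|I|^{-p_1-2}$. The sum over $l>n$ is then $O(|I|)$. For the first term, let $\tau<\tau_1<1/d$. Lemma \ref{sup} and Proposition \ref{gram}(i) give
\[
\E\|\mu_I*g_{R_I}\|_\infty^p\lesssim|I|^{p(1-d\tau_1)-d(p_1+2)}
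\]
for every even $p$. Keeping $p_1$ fixed, take $\tau_1$ close to $\tau$ and $p$ large, and apply Borel--Cantelli over all dyadic $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Fix a path for which the H\"older continuity holds, Lemma \ref{balls} holds for each $J=[n,n+1]$, and, if $d\tau<1$, Lemma \ref{local} holds. Constants may now depend on the path. Let $0<\gamma<\tau$ and let $\varepsilon>0$ be small.

\emph{Upper bound for preimages.} Let $r$ be small, and take a maximal $r^{1/\gamma}$-separated subset of $J\cap T^{-1}(B(z,r))$. The intervals of length $r^{1/\gamma}$ centered at its points do not overlap. Each has at least half of its length in $J$, and this part is mapped into $B(z,Cr)$. By Lemma \ref{balls}, $J\cap T^{-1}(B(z,r))$ is therefore covered by $O(r^{d_*-\varepsilon-1/\gamma})$ intervals of length $2r^{1/\gamma}$.

Let $F\subset\R^d$ and $t>\hd F$. Cover $F$ by balls of arbitrarily small radii $r_i$ with $\sum r_i^t\le1$. The resulting intervals cover $J\cap T^{-1}(F)$, and their lengths raised to the power $1-\gamma(d_*-\varepsilon)+\gamma t$ have sum $O(1)$. Letting $\gamma\uparrow\tau$, $\varepsilon\downarrow0$ and $t\downarrow\hd F$, and taking the union over $J$, we obtain
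\begin{equation}\label{pre}
\hd T^{-1}(F)\le1-\tau d_*+\tau\hd F\qquad\text{for all }F\subset\R^d .
\end{equation}

\emph{The case $d\tau\ge1$.} Here $\tau d_*=1$, and \eqref{pre} with $F=T(A)$ gives $\hd A\le\tau\hd T(A)$. The image is a projection of the graph, and $x\mapsto(x,T(x))$ is locally H\"older of every order below $\tau$. Hence $\hd T(A)\le\hd G_T(A)\le\hd A/\tau$. This proves (i).

\emph{The case $d\tau<1$.} The upper bound in (ii) is \eqref{pre}. Let $O=\{f^{[0,1]}>0\}$. This set is open, and its closure is $\supp\mu_{[0,1]}=T([0,1])$. Let $F\subset O$ be a non-empty Borel set. Take a probability measure $m$ with compact support $F_0\subset F$ and $m(B(z,r))\le Cr^t$. Here $t<\hd F$ is arbitrary and positive if $\hd F>0$; otherwise $t=0$ and $m$ is a point mass.

For dyadic $I\subset[0,1]$ put $w(I)=\int f^I\,dm$. This function is non-negative and additive under bisection, and $w([0,1])>0$. Since $f^I$ vanishes outside $T(I)$, which has diameter $O(|I|^\gamma)$, we have
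\[
w(I)\le C|I|^{1-d\tau-\varepsilon+\gamma t},\qquad w(I)=0\ \text{ if }I\cap T^{-1}(F_0)=\emptyset .
\]
Spread the mass $w(I)$ uniformly over each dyadic interval $I$ of generation $n$, and take a weak limit along a subsequence. The limit is a non-zero measure on the compact set $[0,1]\cap T^{-1}(F_0)$, and it gives mass $O(r^{1-d\tau-\varepsilon+\gamma t})$ to every interval of length $r$. The mass distribution principle now gives $\hd T^{-1}(F)\ge1-d\tau+\tau\hd F$.
\end{proof}

\section{Real-valued series}\label{sec6}

All the proofs were written for $d=1$ as well as $d=2$. For $d=1$ they give the following.

\begin{theorem}
Let $T=\operatorname{Re}S$, let $A\subset\R$ be a Borel set with $\hd A>0$, and let $\nu$ be an $\alpha$-Frostman measure. Almost surely:
\begin{enumerate}[(i)]
\item If $\tau<\hd A$, then $T(A)$ contains an interval. If $\tau<\alpha$, then $T_*\nu$ has a H\"older continuous density.
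\item If $\phi_n(x)=e^{2\pi ix}$, then $\fd T(A)\ge\min\{1,\hd A/\tau\}$, and the density in (i) is of class $C^\gamma$ for all $0<\gamma<\frac{\alpha}{2\tau}-\frac12$.
\item If $0<\sigma=\tau<1$, then $\hd T^{-1}(\{y\})\le1-\tau$ for every $y\in\R$, with equality for all $y$ in a dense open subset of $T([0,1])$.
\end{enumerate}
\end{theorem}

For random sine and cosine series, part (i) replaces the condition $\tau<\frac12\hd A$ of \cite[Theorem 5.5]{LLZ}. In particular, Hunt's function $\sum_n\lambda^{-\beta n}\cos2\pi(\lambda^nx+\theta_n)$ almost surely has a continuous occupation density on $[0,1]$, for each $\lambda>1$ and each $0<\beta<1$.

\section{Open Questions}\label{sec7}

\subsection{Deterministic case} Our arguments average over the phases and say nothing about any particular choice of them.

\begin{question}
Is the image of $[0,1]$ under $\sum_n\lambda^{-\beta n}e^{2\pi i\lambda^nx}$ a Salem set? Does it have interior points for all $\lambda>1$ and $\beta<\frac12$?
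\end{question}

\subsection{Random case} Question 6.4 of \cite{LLZ} also asks whether $\E\int|\widehat\mu|\,d\xi$ can be finite for the Weierstrass series when $\frac14\hd A\le\beta<\frac12\hd A$. We obtained interior points without deciding this. Our theorems also leave open the critical curve, and the exact Fourier dimension for general $\phi_n$, since Lemma \ref{cone} uses the exponential function.

\begin{question}
Does $W([0,1])$ have zero area almost surely when $\beta=\frac12$?
\end{question}

\begin{question}
For which functions $\phi_n$ satisfying \eqref{phi} does Theorem \ref{main2}(i) hold?
\end{question}

\end{document}
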